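# A short proof of the classification of spacelike self-shrinkers with parallel principal normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adames classified the spacelike self-shrinkers in pseudo-Euclidean space whose mean curvature vector is non-null and whose principal normal is parallel. He assumed either compactness or a list of bounded geometry conditions. We give one short, self-contained proof of both cases. It needs only completeness and finite Gaussian volume.

## 1. Introduction

Give $\mathbb R^n$ a nondegenerate inner product $\langle\cdot,\cdot\rangle$ of any signature, and let $\mathcal H(r)=\{x:\langle x,x\rangle=r\}$. Manifolds are smooth, connected and without boundary. An immersion $F:M^m\to\mathbb R^n$ is *spacelike* if its induced metric is positive definite. It is a *self-shrinker* if its mean curvature vector satisfies $H=-F^\perp$. We study the following condition.

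> **(P)** $\langle H,H\rangle$ vanishes nowhere, and the principal normal $\nu=H/\sqrt{|\langle H,H\rangle|}$ is parallel in the normal bundle.

An *Abresch–Langer curve* is a closed self-shrinking curve in a Euclidean plane [1]. Put
$$f=\tfrac12\langle F,F\rangle,\qquad d\mu=e^{-f}\,d\mathrm{vol}.$$

**Theorem 1.** *Let $F:M^m\to\mathbb R^n$ be a complete spacelike self-shrinker satisfying (P), with $\mu(M)<\infty$. Then $\langle H,H\rangle>0$. Moreover, there are an integer $1\le r\le m$, a positive definite linear subspace $V$ of dimension $m-r$, and an isometry $M\cong\Sigma^r\times V$ under which*
$$F(x,v)=F_0(x)+v,\qquad F_0:\Sigma\to V^\perp .$$

*(a) If $\langle H,H\rangle$ is constant, then it equals $r$, and $F_0$ is a minimal immersion into $\mathcal H(r)$.*

*(b) Otherwise $r=1$, and $F_0$ is an Abresch–Langer curve in a positive definite plane.*

To state Adames's results, split $\mathbb R^n$ orthogonally into a positive and a negative definite subspace. Write $x=x_++x_-$, and let $\|\cdot\|$ be the associated Euclidean norm. The immersion is *mainly positive* if, for some $\delta>0$, we have $\|F_-\|^2\le(1-\delta)\|F_+\|^2$ wherever $\|F\|$ is sufficiently large.

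**Corollary 2.** *Let $F:M^m\to\mathbb R^n$ be a complete spacelike self-shrinker.*

*(i) If $M$ is closed and $m\ge2$, then (P) holds if and only if $F$ is a minimal immersion into $\mathcal H(m)$.*

*(ii) If $F$ is mainly positive and proper and satisfies (P), then all conclusions of Theorem 1 hold.*

Part (i) is Adames's compact classification [2, Theorem 4.1]. Part (ii) contains his noncompact classification [2, Theorems 6.1, 7.1 and 7.15], including the exclusion of timelike $H$. Completeness is a standing assumption in [2]. In place of properness, he assumes *bounded geometry*, which consists of four conditions:

- bounds on the second fundamental form $A$ and all its derivatives;
- polynomial growth of $|\langle H,H\rangle|^{-1/2}$;
- polynomial volume growth of geodesic balls and their boundaries;
- the inverse Lipschitz condition $\|F(x)-F(y)\|\ge k\,d(x,y)$, with $k>0$.

On a complete manifold the last condition implies properness. The other three are therefore unnecessary.

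### Previous results

For Euclidean hypersurfaces the classification is due to Huisken [8, 9]. Colding and Minicozzi [6] removed his curvature bound, and Rimoldi [12] shortened their analysis with an $L^2$ Liouville theorem. Smoczyk [13] treated arbitrary codimension under (P), with bounded geometry. Li and Wei [11] assumed instead polynomial volume growth and a bound on the part of $A$ orthogonal to $\nu$. In 2026, Impera, Rimoldi and Ruatta [10, Theorem 1.4] assumed only properness. In Euclidean space properness is equivalent to finite Gaussian volume [4, 7], so the Euclidean case of Theorem 1 is theirs.

In indefinite signature, Chen and Qiu [3] showed that complete spacelike self-shrinkers with negative definite normal bundle are planes. For normal bundles of arbitrary signature, [2] is the only proof of the classification that I know. It follows Smoczyk's proof, and both [10] and [11] also finish by following Smoczyk's argument.

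### What is new

The main contribution is the proof, which makes two simplifications.

1. **One integration by parts does all the analysis.** Identity (7) below excludes timelike $H$, supplies the needed integrability, and shows that the normalized shape operator is parallel. We need no equation for a quotient of curvature norms, no Kato inequality, and no separate compact case.
2. **The flat factor is split off once, before any case distinction.** The key is a normal vector that is parallel along a geodesic and vanishes at one point of it. This replaces the two separate foliation arguments of [2, 13], their use of curvature bounds, and the patching across the set where $\nabla\langle H,H\rangle=0$.

As far as I know, the weaker hypotheses are also new in indefinite signature.

Several ingredients come from the Euclidean theory.

- The Simons-type equation (6) is in [6] for hypersurfaces and in [11, Lemma 2.3] under (P). Identities (1)–(4) are in [13].
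- Identity (7) is a tensor form of the classical ground state substitution. It combines the stability inequality of [6] with the cutoff estimate for $A/H$ of Colding, Ilmanen and Minicozzi [5]. Compare also [12].
- Equation (10) is the scaling law of a cone. Smoczyk [13] uses a version of it for squared norms.
- The deduction of finite Gaussian volume from properness is modeled on [4, 7].

Everything needed is proved below from the Gauss and Codazzi equations and textbook Riemannian geometry.

## 2. Proof of Theorem 1

We identify tangent vectors with their images under $dF$. Write
$$H=h\nu\quad(h>0),\qquad \varepsilon=\langle\nu,\nu\rangle=\pm1,\qquad T=F^\top=\nabla f .$$
Define the symmetric endomorphism $S$ of $TM$ by $\langle SX,Y\rangle=\langle A(X,Y),\nu\rangle$. Then $\operatorname{tr}S=\varepsilon h\ne0$. Since $\nu$ is parallel, $d\nu=-S$, and the Codazzi equation gives $(\nabla_XS)Y=(\nabla_YS)X$.

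Below, $(e_k)$ is an orthonormal basis of eigenvectors of $S$ at the point considered. We take norms only of tensors on $M$, so all norms are positive definite.

### Step 1. The equation for $S$

The shrinker equation says that $F=T-h\nu$. Differentiating it and separating tangential and normal parts gives
$$\nabla_XT=X-hSX,\qquad A(X,T)=X(h)\,\nu. \tag{1}$$
In particular $ST=\varepsilon\nabla h$. Differentiate the second equation in (1), using the first and the Codazzi equation:
$$(\nabla_TA)(X,Y)+A(X,Y)-hA(SX,Y)=\nabla^2h(X,Y)\,\nu. \tag{2}$$
Every term other than $hA(SX,Y)$ is symmetric in $X$ and $Y$, so
$$A(SX,Y)=A(X,SY). \tag{3}$$
The trace of (2) shows that $\sum_kA(Se_k,e_k)$ is a multiple of $\nu$. Its inner product with $\nu$ is $|S|^2$, so
$$\sum_kA(Se_k,e_k)=\varepsilon|S|^2\nu. \tag{4}$$
The inner product of (2) with $\nu$ is
$$\nabla^2\operatorname{tr}S=\nabla_TS+S-hS^2. \tag{5}$$

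By the Codazzi equation and one commutation of derivatives,
$$\langle(\Delta S-\nabla^2\operatorname{tr}S)X,Y\rangle=\sum_k\Big(\langle R(e_k,X)Se_k,Y\rangle-\langle R(e_k,X)e_k,SY\rangle\Big),$$
where $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. By the Gauss equation, the right side equals
$$\begin{aligned}
&\langle H,A(X,SY)\rangle-\sum_k\langle A(e_k,Se_k),A(X,Y)\rangle\\
&\quad+\sum_k\Big(\langle A(e_k,Y),A(X,Se_k)\rangle-\langle A(e_k,SY),A(X,e_k)\rangle\Big).
\end{aligned}$$
Each summand on the second line vanishes by (3), because $e_k$ is an eigenvector of $S$. By (4), the first line is $\langle(hS^2-\varepsilon|S|^2S)X,Y\rangle$.

Set $\mathcal L=\Delta-\nabla_T$ and $q=1-\varepsilon|S|^2$. Adding (5), and then taking the trace, we obtain
$$\mathcal LS=qS,\qquad \mathcal Lh=qh. \tag{6}$$

### Step 2. $H$ is spacelike and $S/h$ is parallel

All integrals in this step are taken with respect to $\mu$. For a compactly supported Lipschitz tensor field $W$, put
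$$Q(W)=\int\big(|\nabla W|^2+q|W|^2\big).$$
If a tensor field $U$ satisfies $\mathcal LU=qU$, then
$$Q(U\otimes W)=\int|U|^2|\nabla W|^2. \tag{7}$$
Indeed, the product rule gives
$$|\nabla(U\otimes W)|^2=|U|^2|\nabla W|^2+\langle\nabla U,\nabla(|W|^2U)\rangle,$$
and the last term integrates to $-\int|W|^2\langle\mathcal LU,U\rangle=-\int q|U|^2|W|^2$.

By (6), we may take $U=S$ or $U=h$ in (7). Fix $o\in M$, and for $\rho>0$ let
$$\phi=\min\{1,\max\{0,\,2-d(o,\cdot)/\rho\}\}.$$
Then $\phi=1$ on the ball $B_\rho(o)$ and $|\nabla\phi|\le1/\rho$. By completeness, $\phi$ has compact support.

Suppose that $\varepsilon=-1$. Then $q\ge|S|^2$, so (7) and the Cauchy–Schwarz inequality give
$$\int\phi^4|S|^4\le Q(\phi^2S)=4\int\phi^2|S|^2|\nabla\phi|^2\le\frac{4\,\mu(M)^{1/2}}{\rho^2}\Big(\int\phi^4|S|^4\Big)^{1/2}.$$
Letting $\rho\to\infty$ yields $S=0$, which contradicts $\operatorname{tr}S\neq0$. Hence $\varepsilon=1$, that is, $\langle H,H\rangle>0$.

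Now (7) with $U=h$ and $W=\phi/h$ shows that $Q(\phi)\ge0$. This says that $\int\phi^2|S|^2\le\int(\phi^2+|\nabla\phi|^2)$, and so $\int|S|^2\le\mu(M)$.

Finally, evaluate $Q(\phi S)$ by (7) in two ways, first with $U=h$ and then with $U=S$:
$$\int h^2\,|\nabla(\phi S/h)|^2=Q(\phi S)=\int|S|^2|\nabla\phi|^2\le\frac{\mu(M)}{\rho^2}.$$
Letting $\rho\to\infty$ gives $\nabla(S/h)=0$.

### Step 3. The kernel of $S$ splits off

Since $S/h$ is parallel, $N=\ker S$ and $E=\operatorname{im}S=N^\perp$ are parallel subbundles of $TM$. Let $r\ge1$ be the rank of $E$. Also $\nabla_XS=X(h)S/h$, so the Codazzi equation becomes
$$X(h)\,SY=Y(h)\,SX. \tag{8}$$
Choosing $X$ with $SX\ne0$ shows that $Y(h)=0$ for all $Y\in N$. By (3), $A(E,N)=0$. Hence, by (1), the $N$-component $Z$ of $T$ satisfies
$$\nabla_YZ=Y\quad(Y\in N),\qquad A(Z,\cdot)=0. \tag{9}$$
For the second identity, note that $A(Z,E)=0$, and that $A(Z,Y)=A(T,Y)=Y(h)\nu=0$ for $Y\in N$. Differentiate this identity in a direction $Y\in N$ and use the Codazzi equation:
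$$(\nabla_ZA)(X,Y)+A(X,Y)=0\qquad(X\in TM,\ Y\in N). \tag{10}$$

We claim that $A(\cdot,N)=0$. Given $p\in M$, let $\gamma:\mathbb R\to M$ be the geodesic, possibly constant, with $\gamma(1)=p$ and $\gamma'(1)=Z_p$. It stays tangent to $N$, because $N$ is parallel. By (9), the field $Z-t\gamma'$ is parallel along $\gamma$. It vanishes at $t=1$, so $Z=t\gamma'$ for all $t$. For parallel fields $X$ and $Y\in N$ along $\gamma$, equation (10) now reads
$$\frac{\nabla^\perp}{dt}\big(t\,A(X,Y)\big)=0 .$$
Thus $tA(X,Y)$ is parallel and vanishes at $t=0$. It therefore vanishes at $t=1$, which proves the claim.

By the claim, a parallel section of $N$ along any curve is constant as a vector in $\mathbb R^n$. So $N_p$ is the same positive definite subspace $V\subset\mathbb R^n$ for every $p$, and $Z$ is the $V$-component of $F$. Each $v\in V$ defines a parallel vector field on $M$, and $F(\exp_pv)=F(p)+v$.

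The map $Z:M\to V$ is a submersion, so $\Sigma=Z^{-1}(0)=F^{-1}(V^\perp)$ is a submanifold, with tangent bundle $E$. Put $F_0=F|_\Sigma$. The map
$$\Sigma\times V\to M,\qquad(x,v)\mapsto\exp_xv,$$
has the smooth inverse $p\mapsto(\exp_p(-Z_p),Z_p)$. Under this map $F(x,v)=F_0(x)+v$, so it is an isometry. In particular, $\Sigma$ is connected and complete, and $F_0$ has mean curvature vector $H$.

### Step 4. The factor $\Sigma$

**(a) Suppose that $h$ is constant.** Then $ST=\nabla h=0$, so $T=Z$ is a section of $N$. For $X\in E$, the vector $\nabla_XT=X-hSX$ lies in both $N$ and $E$, and hence vanishes. Taking the trace over $E$ gives $h^2=r$.

On $\Sigma$ we have $T=Z=0$, so $F_0=-H$ and $\langle F_0,F_0\rangle=r$. Thus $F_0$ maps into $\mathcal H(r)$, and its mean curvature vector $-F_0$ is normal to $\mathcal H(r)$. This means that $F_0$ is minimal in $\mathcal H(r)$.

**(b) Suppose that $\nabla h\neq0$ somewhere.** At such a point, (8) with $X=\nabla h$ shows that $S\nabla h$ spans $E$. So $r=1$. Parametrize $\Sigma$ by arc length, with unit tangent $e$. Then
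$$e'=h\nu,\qquad\nu'=-he,\qquad F_0=f'e-h\nu .$$
Hence $e\wedge\nu$ is constant, and $F_0$ is a self-shrinking curve in the fixed positive definite plane spanned by $e$ and $\nu$.

It remains to show that the curve closes. The equation $\nabla h=ST$ reads $h'=hf'$, so $h=ce^f$ for some constant $c>0$. Then $c^2e^{2f}=h^2\le\langle F_0,F_0\rangle=2f$, so $f$ is bounded on $\Sigma$. Since $f(x,v)=f(x)+\frac12|v|^2$ and $\mu(M)<\infty$, Fubini's theorem shows that $\Sigma$ has finite length. Being complete, $\Sigma$ is a circle, so $F_0$ is an Abresch–Langer curve. ∎

## 3. Proof of Corollary 2

**(i)** A closed $M$ has $\mu(M)<\infty$. If (P) holds, Theorem 1 applies, and compactness forces $V=0$. Thus $r=m\ge2$, and we are in case (a).

Conversely, if $F$ maps into $\mathcal H(m)$, then $F^\top=\nabla f=0$ and $H=-F$. Hence $\langle H,H\rangle=m$ and $\nabla^\perp H=-(dF)^\perp=0$, so (P) holds.

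**(ii)** We only need to show that $\mu(M)<\infty$. Wherever $\|F\|$ is large, main positivity gives
$$2f=\|F_+\|^2-\|F_-\|^2\ge\delta\|F_+\|^2\ge\tfrac\delta2\|F\|^2 .$$
Since $F$ is proper, every sublevel set $\{f\le t\}$ is therefore compact. The trace of the first equation in (1) gives
$$\mathcal Lf=m-\langle H,H\rangle-|T|^2=m-2f .$$
For a regular value $t>m$ of $f$, the divergence theorem yields
$$\int_{\{f\le t\}}(m-2f)\,d\mu=e^{-t}\int_{\{f=t\}}|\nabla f|\,d\sigma\ge0 .$$
Consequently
$$\mu(\{m<f\le t\})\le\int_{\{m<f\le t\}}(2f-m)\,d\mu\le\int_{\{f\le m\}}(m-2f)\,d\mu .$$
The right side is finite and independent of $t$. By Sard's theorem we may let $t\to\infty$ through regular values, and we obtain $\mu(M)<\infty$. ∎

## References

1. U. Abresch and J. Langer, *The normalized curve shortening flow and homothetic solutions*, J. Differential Geom. 23 (1986), 175–196.
2. M. R. Adames, *Spacelike self-similar shrinking solutions of the mean curvature flow in pseudo-Euclidean spaces*, Comm. Anal. Geom. 22 (2014); arXiv:1307.5314. Theorem numbers refer to the arXiv version.
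3. Q. Chen and H. Qiu, *Rigidity of self-shrinkers and translating solitons of mean curvature flows*, Adv. Math. 294 (2016), 517–531.
4. X. Cheng and D. Zhou, *Volume estimate about shrinkers*, Proc. Amer. Math. Soc. 141 (2013), 687–696.
5. T. H. Colding, T. Ilmanen and W. P. Minicozzi II, *Rigidity of generic singularities of mean curvature flow*, Publ. Math. IHÉS 121 (2015), 363–382; arXiv:1304.6356.
6. T. H. Colding and W. P. Minicozzi II, *Generic mean curvature flow I; generic singularities*, Ann. of Math. 175 (2012), 755–833.
7. Q. Ding and Y. L. Xin, *Volume growth, eigenvalue and compactness for self-shrinkers*, Asian J. Math. 17 (2013), 443–456.
8. G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.
9. G. Huisken, *Local and global behaviour of hypersurfaces moving by mean curvature*, Proc. Sympos. Pure Math. 54, Part 1 (1993), 175–191.
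10. D. Impera, M. Rimoldi and F. Ruatta, *Classification of quadratically pinched self-shrinkers in higher codimension*, arXiv:2602.19681 (2026).
11. H. Li and Y. Wei, *Classification and rigidity of self-shrinkers in the mean curvature flow*, J. Math. Soc. Japan 66 (2014), 709–734; arXiv:1201.4623.
12. M. Rimoldi, *On a classification theorem for self-shrinkers*, Proc. Amer. Math. Soc. 142 (2014), 3605–3613; arXiv:1212.4037.
13. K. Smoczyk, *Self-shrinkers of the mean curvature flow in arbitrary codimension*, Int. Math. Res. Not. 2005, no. 48, 2983–3004; arXiv:math/0507325.
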